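# Exact stabilization of Schubert products in every Lie type

Claude

*Autonomous unpublished manuscript*

**Abstract.** Li proved that the Schubert expansion of $\mathfrak S_{1^n\times u}\mathfrak S_{1^n\times v}$ stabilizes as $n$ grows. Hardt and Wallach found the exact point of stabilization and asked for a generalization to the other classical types. We determine this point for any number of factors and for any symmetrizable Dynkin diagram with a growing tail, with explicit formulas in types B, C and D. We show that new terms appear without gaps, and we factor the coefficients of the last terms to appear. In type A we also determine, at every step, exactly which positions the letter 1 occupies in the new terms.

## 1. Introduction

### Previous results

Let $u,v\in S_\infty$. Let $V_0$ be the set of permutations occurring in $\mathfrak S_u\mathfrak S_v$. For $n\ge1$, let $V_n$ be the set of $w$ with $w(1)\ne1$ that occur in $\mathfrak S_{1^n\times u}\mathfrak S_{1^n\times v}$. These are the terms that are new at step $n$.

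Li [Li] proved that $V_n=\varnothing$ for $n>\ell(u)+\ell(v)$. This gives her canonical expansion of a product of Stanley symmetric functions. Assaf and Searles [AS] improved the bound.

The best known results are due to Hardt and Wallach [HW1]. Let $\lambda_k(u)$ be the number of nonzero entries among the first $k$ entries of the code of $u$. Settling a conjecture of Li, they proved that
$$V_n\neq\varnothing\iff n\le \max_{k\ge0}\,\bigl(\lambda_k(u)+\lambda_k(v)-k\bigr).\tag{1}$$
They also found the *forward stability number*, the least $n$ such that all terms of $\mathfrak S_u\mathfrak S_v$ lie in $S_n$. In [HW2] they extended these formulas to double Grothendieck polynomials and determined which simple reflections occur in such products. The resulting statistics are studied in [HHY].

All of this concerns type A. The problem of finding the forward stability number in the other classical types is posed in [HW1, §1], and to my knowledge it has remained open.

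### Notation

Let $\Gamma$ be the Dynkin diagram of an indecomposable symmetrizable generalized Cartan matrix. Identify its nodes with the simple reflections of the Weyl group $W$, and write $\le$ for Bruhat order. Let $\sigma_w\in H^*(G/B)$ be the Schubert classes. For $\mathbf u=(u_1,\dots,u_m)\in W^m$, put $|\mathbf u|=\sum_j\ell(u_j)$ and
$$\sigma_{\mathbf u}=\sigma_{u_1}\cdots\sigma_{u_m}=\sum_w c_{\mathbf u}^w\,\sigma_w .$$
Call $w$ a *term* if $c^w_{\mathbf u}\neq0$. Define *equivariant terms* in the same way, using torus-equivariant cohomology.

Call $a$ a *suffix* of $u$, written $a\preceq u$, if $\ell(ua^{-1})+\ell(a)=\ell(u)$. For tuples, $\preceq$ is taken entrywise.

Given $u,x\in W$, read a reduced word of $x$ from right to left. Starting from $u$, multiply on the right by the current letter whenever this decreases the length. Let $d_x(u)$ be the number of multiplications performed. It is independent of the word, by Lemma 1. Define the *excess*
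$$e(x)=e_{\mathbf u}(x)=\sum_{j=1}^m d_x(u_j)-\ell(x).$$

### New results

**Theorem A.** *Suppose $\sigma_{\mathbf u}\ne0$, which is automatic if $W$ is infinite. For $s\in\Gamma$, the following are equivalent.*

1. *Some term $w$ satisfies $w\ge s$.*
2. *Some equivariant term $w$ satisfies $w\ge s$.*
3. *$e(x)\ge0$ for some $x\ne1$ whose only left descent is $s$.*

Now fix such a diagram $\Gamma_0$ and a node $t_0$. Form $\Gamma_n$ by attaching a path $t_0-t_1-\cdots-t_n$ with simple edges. The Weyl groups form a chain $W_0\subset W_1\subset\cdots$. Li's operation $u\mapsto1^n\times u$ is the case of a tail attached to the node $s_1$ in type A.

For $\mathbf u\in W_0^m$, the number $c_{\mathbf u}^w$ is the same in every $W_n$ containing $w$. Let $V_0$ be the set of terms in $W_0$, and let $V_n$ be the set of terms in $W_n\setminus W_{n-1}$. For $n\ge1$, let $\mathcal D_n$ be the set of $x\in W_n$ whose left descent set is $\{t_n\}$. Put
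$$N=\max\bigl(\{0\}\cup\{n\ge1:\ e(x)\ge0\text{ for some }x\in\mathcal D_n\}\bigr).$$
Only elements with $n<\ell(x)\le|\mathbf u|$ can contribute (see §5), so $N$ is given by a finite computation in the Weyl group.

**Theorem B.**

1. *The set $\{n:V_n\ne\varnothing\}$ is a nonempty interval with maximum $N$. All equivariant terms also lie in $W_N$.*
2. *Suppose $N\ge1$. Write an element of $W_N\setminus W_{N-1}$ as $vx$, with $v\in W_{N-1}$ and $x\in\mathcal D_N$. Then $c_{\mathbf u}^{vx}=0$ unless $e(x)=0$. If $e(x)=0$, then*
$$c_{\mathbf u}^{vx}=\frac{H(a_1)\cdots H(a_m)}{H(x)}\;c^{\,v}_{(u_1a_1^{-1},\dots,u_ma_m^{-1})}.$$

Here $a_j$ is the longest suffix of $u_j$ with $a_j\le x$. To define $H$, fix a reduced word $x=r_1\cdots r_l$, and let $h_i$ be the coefficient of $\alpha_{t_N}$ in $r_1\cdots r_{i-1}(\alpha_{r_i})$. Then $H(a)=\sum_I\prod_{i\in I}h_i$, summed over the subwords $I$ that are reduced words for $a$.

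The next theorem answers the question of Hardt and Wallach. In types $B_r$, $C_r$ and $D_r$, label the nodes $s_0,\dots,s_{r-1}$. In types B and C the double edge joins $s_0$ and $s_1$. In type D both $s_0$ and $s_1$ are joined to $s_2$. The stable constants $c^w_{\mathbf u}$ are then the structure constants of the Billey–Haiman Schubert polynomials [BH].

Let $\mathcal P_r$ be the following set of $2r$ elements, which includes the identity:

- in types B and C, the prefixes of $s_{r-1}\cdots s_1s_0s_1\cdots s_{r-1}$;
- in type D, the prefixes of $s_{r-1}\cdots s_2s_1s_0s_2\cdots s_{r-1}$, together with $s_{r-1}\cdots s_2s_0$.

**Theorem C.** *Let $u_1,\dots,u_m$ lie in the Weyl group of type $B_r$ or $C_r$ with $r\ge2$, or of type $D_r$ with $r\ge3$. The least rank $\ge r$ whose Weyl group contains all terms of the stable product is*
$$\mathrm{FS}(\mathbf u)=r+\max_{p\in\mathcal P_r}\Bigl(\sum_j d_p(u_j)-\ell(p)\Bigr).$$
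*Its largest possible value is $r+(m-1)(2r-1)$ in types B and C, and $r+(m-1)(2r-2)$ in type D.*

For two factors the sharp bounds are therefore $3r-1$ and $3r-2$. Evaluating the formula takes $O(mr^2)$ comparisons of entries of signed permutations.

Finally, return to Li's setting. Take $u_1,\dots,u_m\in S_\infty$, and define $V_n$ from $\prod_j\mathfrak S_{1^n\times u_j}$ as at the start of the paper. For $k\ge0$, set
$$R_k(u)=\{i\le k:\ u(i)>u(l)\text{ for some }l\text{ with }i<l\le k+1\},\qquad \varphi(k)=\sum_j|R_k(u_j)|-k .$$
Call $k$ *admissible* if
$$\sum_j|R_k(u_j)\cap[i,k]|\ge k-i+1\qquad\text{for }1\le i\le k.\tag{2}$$
Let $u^{(k)}$ be the result of one bubble-sort pass on $u$: for $i=k,k-1,\dots,1$, swap the entries in positions $i$ and $i+1$ if they are out of order.

**Theorem D.**

1. *$\{w^{-1}(1):w\in V_0\}=\{k+1:\ k\text{ admissible},\ k+1\ge\max_ju_j^{-1}(1)\}$.*
2. *For $n\ge1$, $\{w^{-1}(1):w\in V_n\}=\{n+k+1:\ k\text{ admissible},\ \varphi(k)\ge n\}$.*
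3. *Let $k$ be admissible with $n=\varphi(k)\ge1$. The elements of $V_n$ with 1 in position $n+k+1$ are obtained from the terms of $\prod_j\mathfrak S_{1^{n-1}\times u_j^{(k)}}$ by adding 1 to every entry and inserting 1 in that position. Coefficients are preserved. If the last nonempty layer is not $V_0$, this describes all of it.*

Formula (1) says when the set in part 2 is nonempty, whereas part 2 determines the set. We recover (1) in §6. We do not treat K-theory.

## 2. Preliminaries

We use standard facts about Coxeter groups [BB]. For $J\subset\Gamma$, let $W_J$ be the subgroup generated by $J$, and let ${}^JW$ be the set of elements with no left descent in $J$. Every $w$ factors uniquely as $w=vx$ with $v\in W_J$ and $x\in{}^JW$, and the lengths add.

**Lemma 1.** *Among the suffixes $a$ of $u$ with $a\le x$ there is a unique longest one, denoted $u_x$. The procedure defining $d_x(u)$ ends at $uu_x^{-1}$, and $d_x(u)=\ell(u_x)$.*

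*Proof.* The letters used by the procedure form a reduced word for a suffix $a\le x$, and the procedure ends at $ua^{-1}$.

By the lifting property, $v\le v'$ implies $\min(v,vs)\le\min(v',v's)$. Induction along the word therefore gives $ua^{-1}\le ub^{-1}$ whenever $b$ is the product of a subword, and hence for every $b\le x$. If $b$ is also a suffix of $u$, then $\ell(b)\le\ell(a)$, with equality only for $b=a$. ∎

In particular, $\mathbf a\preceq\mathbf u$ implies $e_{\mathbf a}(x)\le e_{\mathbf u}(x)$.

We use the localization model of equivariant cohomology ([Bi], [Ku, Ch. XI]). Let $\mathcal R=\mathbb Z[\alpha_s:s\in\Gamma]$. For a reduced word $w=r_1\cdots r_l$, put $\beta_i=r_1\cdots r_{i-1}(\alpha_{r_i})$. These are the positive roots that $w^{-1}$ makes negative. The equivariant Schubert class of $u$ is the function $\xi_u:W\to\mathcal R$ given by
$$\xi_u(w)=\sum_I\prod_{i\in I}\beta_i,\tag{3}$$
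summed over the subwords $I$ that are reduced words for $u$. Thus $\xi_u(w)\neq0$ if and only if $u\le w$. We need the following known facts.

**(F1)** Under pointwise multiplication,
$$\xi_{\mathbf u}:=\prod_j\xi_{u_j}=\sum_wp_{\mathbf u}^w\,\xi_w,$$
where $p^w_{\mathbf u}\in\mathcal R$ is homogeneous of degree $|\mathbf u|-\ell(w)$. It equals $c^w_{\mathbf u}$ when this degree is zero. Its coefficients are nonnegative, also in the Kac–Moody case [Gr].

**(F2)** By triangularity, $p^w_{\mathbf u}=0$ unless $u_j\le w$ for all $j$. If $w$ and all the $u_j$ lie in $W_J$, then $p^w_{\mathbf u}$ can be computed in $W_J$. Hence $p^w_{\mathbf u}\in\mathbb Z[\alpha_s:s\in J]$ whenever $w\in W_J$.

**(F3)** By the Chevalley formula, every term of $\sigma_s\sigma_v$ covers $v$ in Bruhat order. Every cover of $v$ is such a term for some $s\in\Gamma$.

**(F4)** Define $(\partial_sf)(w)=(f(ws)-f(w))/w(\alpha_s)$. This operator is $\mathcal R$-linear. It sends $\xi_u$ to $\xi_{us}$ if $us<u$, and to $0$ otherwise. For a reduced word $x=r_1\cdots r_l$, put $\partial_x=\partial_{r_1}\cdots\partial_{r_l}$. Then $\partial_x\xi_u=\xi_{ux^{-1}}$ if $x\preceq u$, and $\partial_x\xi_u=0$ otherwise. The operator of a nonreduced word kills every $\xi_u$.

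**(F5)** For $t\in\Gamma$, the formula $(t\cdot f)(w)=t(f(tw))$ defines a ring automorphism. It sends $\xi_u$ to $\xi_u-\alpha_t\xi_{tu}$ if $tu<u$, and fixes $\xi_u$ otherwise.

Facts (F4) and (F5) follow from (3) by separating off the last or first letter; see also [Kn2].

## 3. Vanishing, factorization, and a positive coefficient

For $\ell(x)=1$, the next lemma is a form of Knutson's descent-cycling lemmas [Kn1]. Part (b) is in the spirit of Richmond's multiplicative formula [Ri].

**Lemma 2.** *Suppose $\ell(vx)=\ell(v)+\ell(x)$.*

*(a) If $e_{\mathbf u}(x)<0$, then $p_{\mathbf u}^{vx}=0$.*

*(b) If $e_{\mathbf u}(x)=0$, put $a_j=(u_j)_x$ and $u_j'=u_ja_j^{-1}$. Then $p^{vx}_{\mathbf u}=c^x_{\mathbf a}\,p^v_{\mathbf u'}$.*

*Proof.* For $q\in\mathcal R$, let $\hat q$ be the function $w\mapsto w(q)$. Then $\partial_s\hat q=\widehat{q'}$ with $q'=(sq-q)/\alpha_s$, so the degree drops by one. Since $f(ws)=f(w)+\hat\alpha_s(w)(\partial_sf)(w)$, we have the Leibniz rule
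$$\partial_s\Bigl(\prod_if_i\Bigr)=\sum_{I\ne\varnothing}\hat\alpha_s^{\,|I|-1}\prod_{i\in I}\partial_sf_i\prod_{i\notin I}f_i .$$
Induction along a reduced word of $x$ gives
$$\partial_x\xi_{\mathbf u}=\sum_{b_1,\dots,b_m\le x}\hat q_{\mathbf b}\prod_j\partial_{b_j}\xi_{u_j}.$$
Here $q_{\mathbf b}\in\mathcal R$ does not depend on $\mathbf u$. It is homogeneous of degree $|\mathbf b|-\ell(x)$, and it is zero if that number is negative.

A nonzero summand therefore requires $\mathbf b\preceq\mathbf u$ and $|\mathbf b|\ge\ell(x)$. By Lemma 1 there is no such summand in case (a), so $\partial_x\xi_{\mathbf u}=0$.

In case (b) only $\mathbf b=\mathbf a$ is possible, so $\partial_x\xi_{\mathbf u}=q_{\mathbf a}\xi_{\mathbf u'}$ with $q_{\mathbf a}\in\mathbb Z$. The same identity with $\mathbf a$ in place of $\mathbf u$ gives $q_{\mathbf a}=c^x_{\mathbf a}$.

In both cases, take the coefficient of $\xi_v$. ∎

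For $J\subset\Gamma$, let $\varepsilon_J:\mathcal R\to\mathbb Z$ be the ring homomorphism sending $\alpha_s$ to $0$ for $s\in J$ and to $1$ for $s\notin J$.

**Lemma 3.** *Let $x\in{}^JW$, and let $a_1,\dots,a_m\le x$ satisfy $|\mathbf a|=\ell(x)$. Suppose $e_{\mathbf a}(y)\le0$ for all $y\in{}^JW$ with $y<x$. Then*
$$c^x_{\mathbf a}=\frac{\prod_j\varepsilon_J(\xi_{a_j}(x))}{\varepsilon_J(\xi_x(x))}>0 .$$

*Proof.* Evaluating (F1) at $x$ gives
$$\prod_j\xi_{a_j}(x)=c^x_{\mathbf a}\,\xi_x(x)+\sum_{w<x}p^w_{\mathbf a}\,\xi_w(x).\tag{4}$$
Let $w<x$, and write $w=vy$ with $v\in W_J$ and $y\in{}^JW$. Then $y<x$, so $e_{\mathbf a}(y)\le0$. By Lemma 2 and (F2), $p^w_{\mathbf a}$ lies in $\mathbb Z[\alpha_s:s\in J]$. It is homogeneous of positive degree, so $\varepsilon_J(p^w_{\mathbf a})=0$.

Since $x^{-1}\alpha_s>0$ for all $s\in J$, none of the roots $\beta_i$ attached to $x$ is supported on $J$. Hence $\varepsilon_J(\beta_i)>0$ for all $i$. By (3), $\varepsilon_J(\xi_a(x))>0$ for every $a\le x$. Now apply $\varepsilon_J$ to (4). ∎

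**Lemma 4.** *Suppose $e_{\mathbf u}(x)\ge0$ for some $x\in{}^JW\setminus\{1\}$. Then:*

*(a) for some $\mathbf a\preceq\mathbf u$, the product $\sigma_{\mathbf a}$ has a term outside $W_J$;*

*(b) $e_{\mathbf u}(sp)\ge0$ for some $s\in\Gamma\setminus J$ and $p\in W_J$ with $sp\in{}^JW$.*

*Proof.* (a) Take such an $x$ of minimal length. Delete initial letters from reduced words of the elements $(u_j)_x$ until the total length is $\ell(x)$. This gives $\mathbf a\preceq\mathbf u$ with every $a_j\le x$.

For $y\in{}^JW$ with $y<x$, we have $e_{\mathbf a}(y)\le e_{\mathbf u}(y)\le0$, by minimality and because $e_{\mathbf u}(1)=0$. Lemma 3 shows that $x$ is a term of $\sigma_{\mathbf a}$.

(b) Choose $\mathbf a$ as in (a) with $|\mathbf a|$ minimal, and choose a term $w\notin W_J$ of $\sigma_{\mathbf a}$. Some $a_j$ is not the identity. Delete its first letter to obtain a tuple $\mathbf a'$. By minimality, all terms of $\sigma_{\mathbf a'}$ lie in $W_J$.

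By (F3) and positivity, $w$ is a term of $\sigma_r\sigma_{\mathbf a'}$ for some $r\in\Gamma$. So $w$ covers an element of $W_J$, and every reduced word of $w$ has exactly one letter outside $J$. The ${}^JW$-factor of $w$ therefore has the form $sp$. Lemma 2(a) gives $e_{\mathbf u}(sp)\ge e_{\mathbf a}(sp)\ge0$. ∎

## 4. Extending terms

Lemma 4 produces a term of a smaller product. This section extends it to a term of $\sigma_{\mathbf u}$.

**Lemma 5.** *Let $\mathbf a\preceq\mathbf u$ with $|\mathbf a|=|\mathbf u|-1$, and let $y$ be a term of $\sigma_{\mathbf a}$. Suppose that $W$ is infinite, or that $y\in W_J$ for some $J\neq\Gamma$. Then $ty$ is a term of $\sigma_{\mathbf u}$ for some $t\in\Gamma$.*

*Proof.* By (F1), $\gamma=p^y_{\mathbf u}$ is a nonnegative combination of simple roots. For $t\in\Gamma$, put
$$b_t=\sum_{j:\ tu_j<u_j}c^{\,y}_{(u_1,\dots,tu_j,\dots,u_m)}\ge0 .$$
By hypothesis, some $b_t$ is positive.

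Apply (F5) to both sides of $\prod_j\xi_{u_j}=\sum_wp^w_{\mathbf u}\xi_w$, and compare the coefficients of $\xi_y$. On the left, products in which two or more factors are shortened do not contribute, by degree. We obtain $\gamma-\alpha_tb_t=t(\gamma)-\alpha_tc^{ty}_{\mathbf u}$, that is,
$$\langle\gamma,\alpha_t^\vee\rangle=b_t-c^{ty}_{\mathbf u}.$$

Suppose all the $c^{ty}_{\mathbf u}$ vanish. Then the numbers $\langle\gamma,\alpha_t^\vee\rangle$ are nonnegative and not all zero.

If $W$ is infinite, this contradicts [Ka, Theorem 4.3]. By that theorem, if $A$ is an indecomposable generalized Cartan matrix that is not of finite type, then $v\ge0$ and $Av\ge0$ imply $Av=0$.

If $y\in W_J$ with $J\ne\Gamma$, then by (F2) the support of $\gamma$ is a nonempty proper subset of $\Gamma$. Since $\Gamma$ is connected, some node $t$ outside the support is adjacent to it. Then $\langle\gamma,\alpha_t^\vee\rangle<0$, again a contradiction. ∎

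In finite type we prove a more precise statement. The method of comparing tangent spaces of translated Schubert cells is that of Belkale–Kumar [BK] and Purbhoo [Pu].

**Proposition 6.** *Let $W$ be finite, let $\mathbf a\preceq\mathbf u$, and let $x$ be a term of $\sigma_{\mathbf a}$. Let $z\in W$, and suppose $\sigma_{\mathbf u}$ has a term $w\le zx$. Then $\sigma_{\mathbf u}$ has a term $vx$ with $v\le z$ and $\ell(vx)=\ell(v)+\ell(x)$.*

*Proof.* Work over $\mathbb C$. Let $X=G/B$, with base point $o$, and fix representatives in $G$ of the elements of $W$. Put $C_v=Bvo$ and $C^v=B^-vo$, so that $\sigma_v=[\overline{C^v}]$.

We use Kleiman's theorem [Kl]: general translates of subvarieties of $X$ meet properly, and general translates of smooth subvarieties meet transversally. In particular, for general translates of cells, the intersection of the cells is dense in the intersection of their closures.

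Let $O=G\cdot(o,xo)\subset X\times X$, and let $O(q)=\{p:(q,p)\in O\}$. Thus $O(o)=C_x$. The projections $\pi_1,\pi_2:\overline O\to X$ are locally trivial fibrations, and $\pi_{1*}\pi_2^*$ is the divided difference operator of $x$ [BGG]. Hence
$$\pi_{1*}\pi_2^*\sigma_{\mathbf u}=\sum_{v:\ \ell(vx)=\ell(v)+\ell(x)}c^{vx}_{\mathbf u}\,\sigma_v.\tag{5}$$

Consider the variety
$$I=\Bigl\{(g_1,\dots,g_m,h,q,p)\in G^{m+1}\times O:\ q\in hC_z,\ p\in\bigcap_jg_jC^{u_j}\Bigr\}.$$
Its projection to the orbit $O$ is $G$-equivariant, and each fibre is isomorphic to a product of double cosets. So $I$ is irreducible. Let $I^\circ\subset I$ be the open subset on which
$$T_pO(q)\cap\bigcap_jT_p(g_jC^{u_j})=0.\tag{6}$$

*Step 1: the map $I\to G^{m+1}$ is dominant.* We have $c^w_{\mathbf u}>0$ and $\overline{C_w}\subset\overline{C_{zx}}$. So for general $(g_1,\dots,g_m,h)$, the cells $g_jC^{u_j}$ and $hC_{zx}$ have a common point $p$. Write $p=hbzxo$ with $b\in B$, and take $q=hbzo$. This gives a point of $I$.

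*Step 2: $I^\circ$ is nonempty.* Since $c^x_{\mathbf a}>0$, there are translates $g_jC^{a_j}$ that meet $C_x$ transversally at some point $p$. As $|\mathbf a|=\ell(x)$, the tangent spaces of these $m+1$ varieties at $p$ have zero intersection. After multiplying $g_j$ on the right by an element of $B^-$, we may assume $p=g_ja_jo$.

For any $v\in W$,
$$T_o(v^{-1}C^v)=\bigoplus_{\beta>0,\ v\beta>0}\mathfrak g_{-\beta}.$$
Since $a_j\preceq u_j$, every positive root made negative by $a_j$ is made negative by $u_j$. So the space for $u_j$ is contained in the space for $a_j$.

Put $g_j'=g_ja_ju_j^{-1}$. Then $p\in g'_jC^{u_j}$ and $T_p(g_j'C^{u_j})\subset T_p(g_jC^{a_j})$. Hence $(g'_1,\dots,g'_m,z^{-1},o,p)\in I^\circ$.

*Step 3: conclusion.* By irreducibility, $I^\circ\to G^{m+1}$ is dominant. Fix general $g_1,\dots,g_m$. Then $Y=\bigcap_jg_j\overline{C^{u_j}}$ represents $\sigma_{\mathbf u}$, and the effective cycle $Z=\pi_{1*}\pi_2^*[Y]$ represents (5).

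For general $h$, there is a point of $I^\circ$ above $(g_1,\dots,g_m,h)$. Let $(q,p)$ be its last two coordinates. By (6), $(q,p)$ is isolated in its fibre of the map $\pi_1:\pi_2^{-1}(Y)\to X$. So $\pi_1$ is generically finite on a component through $(q,p)$, and $q$ lies in the support of $Z$.

Thus $Z$ meets a general translate of $\overline{C_z}$. This intersection is proper, so $[Z]\cdot[\overline{C_z}]\ne0$. Since $\sigma_v\cdot[\overline{C_z}]=0$ unless $v\le z$, some $v\le z$ occurs in (5). ∎

**Corollary 7.** *If $W$ is infinite, then $\sigma_{\mathbf u}\neq0$. In any type, if $\sigma_{\mathbf u}\ne0$ and $\mathbf a\preceq\mathbf u$, then every term $x$ of $\sigma_{\mathbf a}$ is a suffix of a term of $\sigma_{\mathbf u}$.*

*Proof.* If $W$ is infinite, iterate Lemma 5. Starting from $\mathbf a=(1,\dots,1)$ gives the nonvanishing. If $W$ is finite, take any term $w$ of $\sigma_{\mathbf u}$ and apply Proposition 6 with $z=wx^{-1}$. ∎

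## 5. Proofs of Theorems A, B and C

**Proof of Theorem A.** Put $J=\Gamma\setminus\{s\}$. Clearly 1 implies 2.

If $w\notin W_J$ is an equivariant term, its ${}^JW$-factor $x$ is not the identity, and $e(x)\ge0$ by Lemma 2(a). So 2 implies 3.

If 3 holds, Lemma 4(a) gives $\mathbf a\preceq\mathbf u$ and a term of $\sigma_{\mathbf a}$ that involves $s$. By Corollary 7, this is a suffix of a term of $\sigma_{\mathbf u}$. So 3 implies 1. ∎

**Proof of Theorem B.** Call $n\ge1$ *reachable* if $e(x)\ge0$ for some $x\in\mathcal D_n$.

Such an $x$ involves a node of $\Gamma_0$, because some $d_x(u_j)$ is positive. Its support is connected, because each component of the support contains a left descent. Hence $n<\ell(x)\le|\mathbf u|$, and $N$ is finite.

Next, let $M$ be reachable and let $1\le n\le M$. We show that $n$ is reachable. Apply Lemma 4(b) in $W_M$ with $J=\Gamma_{n-1}$. It gives $t_kp\in{}^JW_M$ with $k\ge n$, $p\in W_{n-1}$ and $e(t_kp)\ge0$. If $k>n$, then $t_k$ commutes with $p$, which forces $p=1$. This is impossible, since $e(t_k)=-1$. So $k=n$ and $t_np\in\mathcal D_n$. The reachable integers are therefore exactly $1,\dots,N$.

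If $n\ge1$ and an equivariant term lies in $W_n\setminus W_{n-1}$, then $n$ is reachable by Lemma 2(a). So all equivariant terms lie in $W_N$.

There is at least one ordinary term. To see this, start with the term $1$ of $\sigma_{(1,\dots,1)}$ and build up $\mathbf u$ one letter at a time. If the current term lies in $W_n$, extend it by applying Lemma 5 in $W_{n+1}$.

Let $n_0\le N$ be minimal with $V_{n_0}\ne\varnothing$. For $n_0<n\le N$, the product is nonzero for the diagram $\Gamma_n$, and $n$ is reachable. Theorem A with $s=t_n$ gives $V_n\ne\varnothing$. This proves part 1.

For part 2, let $y\in\mathcal D_N$. We claim that $t_{N+1}y\in\mathcal D_{N+1}$. For $s\in\Gamma_{N-1}$ we have $y^{-1}t_{N+1}\alpha_s=y^{-1}\alpha_s>0$. The root $y^{-1}t_{N+1}\alpha_{t_N}$ is also positive, since its coefficient of $\alpha_{t_{N+1}}$ is 1. This proves the claim.

As $N+1$ is not reachable, $0>e(t_{N+1}y)\ge e(y)-1$. So $e(y)\le0$ for all $y\in\mathcal D_N\cup\{1\}$.

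If $e(x)<0$, then $c^{vx}_{\mathbf u}=0$ by Lemma 2(a). If $e(x)=0$, Lemma 2(b) gives $c^{vx}_{\mathbf u}=c^x_{\mathbf a}c^v_{\mathbf u'}$. Lemma 3 applies in $W_N$ with $J=\Gamma_{N-1}$, because $e_{\mathbf a}\le e_{\mathbf u}\le0$ on $\mathcal D_N\cup\{1\}$. Since $\varepsilon_J(\xi_a(x))=H(a)$, the formula follows. ∎

**Proof of Theorem C.** Take $\Gamma_0$ of rank $r$ and $t_i=s_{r-1+i}$. By Theorem B, $\mathrm{FS}(\mathbf u)=r+N$.

The standard list of minimal coset representatives gives $\mathcal D_n=\mathcal P_{r+n}\setminus\{1\}$. So every $x\in\mathcal D_n$ that involves a node of $\Gamma_0$ has a reduced factorization
$$x=t_n\cdots t_1\,p\,t_1\cdots t_k,\qquad p\in\mathcal P_r,\quad 0\le k\le n.$$
Every nonidentity $p\in\mathcal P_r$ occurs with $k=0$.

By the subword property, an element of $W_0$ lies below $x$ if and only if it lies below $p$. Lemma 1 gives $e(x)=e(p)-n-k$. So $n\ge1$ is reachable if and only if $n\le\max_pe(p)$. Since $e(1)=0$, we get $N=\max_pe(p)$.

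Finally, $e(p)\le(m-1)\ell(p)$, with equality when every $u_j$ is the longest element of $W_0$. The maximum of $\ell(p)$ is $2r-1$ in types B and C, and $2r-2$ in type D. ∎

**Example.** In type $C_2$, let $u_1=u_2=s_1s_0s_1$. The maximum of $e(p)$ is 3, attained at $p=s_1s_0s_1$. So $\mathrm{FS}=5$. By Theorem B, the only term that needs rank 5 is $s_4s_3s_2s_1s_0s_1$, and its coefficient is $2\cdot2/2=2$.

## 6. Proof of Theorem D

For each product, we work in a symmetric group large enough to contain all of its terms. Let $J$ consist of all simple reflections except $s_1$. Then ${}^JW$ consists of the elements $\rho_k=s_1s_2\cdots s_k$, and $w\in W_J\rho_k$ if and only if $w^{-1}(1)=k+1$.

For $A\subset[1,k]$, let $s_A$ be the product of the $s_i$ with $i\in A$, in increasing order. The procedure of Lemma 1 for $\rho_k$ is the bubble-sort pass, and it uses $s_i$ exactly when $i\in R_k(u)$. Therefore
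$$u_{\rho_k}=s_{R_k(u)},\qquad u\,u_{\rho_k}^{-1}=u^{(k)},\qquad d_{s_i\cdots s_k}(u)=|R_k(u)\cap[i,k]|.\tag{7}$$

**Lemma 8.** *Let $A_1,\dots,A_m\subset[1,k]$ satisfy $\sum_j|A_j|=k$ and $\sum_j|A_j\cap[i,k]|\ge k-i+1$ for $1\le i\le k$. Put $a_j=s_{A_j}$. Then $c^{\rho_k}_{\mathbf a}=1$.*

*Proof.* For $l<k$ we have $e_{\mathbf a}(\rho_l)\le\sum_j|A_j\cap[1,l]|-l\le0$. So Lemma 3 applies. The roots attached to $\rho_k$ are $\beta_i=\alpha_1+\dots+\alpha_i$, and $\varepsilon_J(\beta_i)=1$. Each $s_A$ occurs exactly once as a subword of $\rho_k$. So every factor in Lemma 3 equals 1. ∎

The next fact is standard, and we include its proof. Write $\mathsf x_1,\mathsf x_2,\dots$ for the variables of the Schubert polynomials.

**Lemma 9.** *The variable $\mathsf x_i$ divides $\mathfrak S_w$ if and only if $w^{-1}(1)>i$.*

*Proof.* By [BJS], $\mathfrak S_w=\sum\mathsf x_{b_1}\cdots\mathsf x_{b_l}$. The sum runs over reduced words $(r_1,\dots,r_l)$ of $w$ and sequences $1\le b_1\le\dots\le b_l$ such that $b_h\le r_h$, and $b_h<b_{h+1}$ whenever $r_h<r_{h+1}$.

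If $w^{-1}(1)>i$, then $w\ge\rho_i$, so every reduced word contains the subword $1,2,\dots,i$. The corresponding $b_h$ strictly increase, so they equal $1,2,\dots,i$.

If $q=w^{-1}(1)\le i$, then the monomial $\mathsf x^{\mathrm{code}(w)}$ of $\mathfrak S_w$ does not contain $\mathsf x_q$. In a sequence giving this monomial, lower by one every $b_h$ with $q<b_h\le i$. The result is a valid sequence that avoids $i$. ∎

**Part 1.** Let $w$ be a term with $w^{-1}(1)=k+1$. Each $s_i\cdots s_k$ is a suffix of $w$, so Lemma 2(a) and (7) give (2). Also $u_j\le w$, so $u_j^{-1}(1)\le k+1$.

Conversely, suppose $k$ is admissible and $u_j^{-1}(1)\le k+1$ for all $j$. Start with $A_j=R_k(u_j)$. While $\sum_j|A_j|>k$, let $i_0$ be the least element of $\bigcup_jA_j$, and remove it from one set containing it.

This step replaces one $s_{A_j}$ by a suffix. It also preserves the inequalities (2): for $i\le i_0$ the left side is the new total, which is at least $k$, and for $i>i_0$ nothing changes. When the process stops, Lemma 8 gives $\mathbf a\preceq\mathbf u$ such that $\rho_k$ is a term of $\sigma_{\mathbf a}$.

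By Lemma 9, $\mathsf x_{k+1}$ divides no $\mathfrak S_{u_j}$, so it does not divide their product. Hence some term $w$ has $w^{-1}(1)\le k+1$. Then $w\le z\rho_k$, where $z$ is the longest element of $W_J$. Proposition 6 now gives a term in $W_J\rho_k$.

**Part 2.** Apply part 1 to the permutations $1^n\times u_j$. We have $R_l(1^n\times u)=\varnothing$ for $l\le n$, and $R_{n+k}(1^n\times u)=n+R_k(u)$. So $l\ge1$ is admissible for the shifted tuple exactly when $l=n+k$ with $k$ admissible and $\varphi(k)\ge n$.

**Part 3.** For the shifted tuple, $e(\rho_{n+k})=\varphi(k)-n=0$. Lemma 2(b), formula (7) and Lemma 8 give the first equality below, and (F2) gives the second:
$$c^{(1\times v)\rho_{n+k}}_{(1^n\times u_j)_j}=c^{1\times v}_{(1^n\times u_j^{(k)})_j}=c^{\,v}_{(1^{n-1}\times u_j^{(k)})_j}.$$
The permutation $(1\times v)\rho_{n+k}$ is obtained from $v$ by adding 1 to every entry and inserting 1 in position $n+k+1$.

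If $V_n$ is the last nonempty layer, part 2 shows that no admissible $k$ has $\varphi(k)>n$. So every element of that layer arises in this way. ∎

**Recovering formula (1).** Put $\psi(k)=\sum_j\lambda_k(u_j)-k$, so that $\varphi\le\psi$. Let $k$ be the largest maximizer of $\psi$. Since $\psi(k+1)<\psi(k)$, each $u_j(k+1)$ is smaller than all later entries of $u_j$. So $R_k(u_j)$ is the set of positions in $[1,k]$ where the code of $u_j$ is nonzero, and $\varphi(k)=\psi(k)$.

The inequalities (2) now read $\psi(k)\ge\psi(i-1)$, so $k$ is admissible. By part 2, $V_n\neq\varnothing$ if and only if $n\le\max\psi$.

**Example.** Take Li's example $u=3241$, $v=4312$. The admissible $k$ are $0,1,2,3$, with $\varphi(k)=0,1,1,2$. So the positions of 1 in $V_0$, $V_1$ and $V_2$ are $\{4\}$, $\{3,4,5\}$ and $\{6\}$.

For the last layer, $u^{(3)}=1324$ and $v^{(3)}=1432$. Monk's rule gives
$$\mathfrak S_{12435}\,\mathfrak S_{12543}=\mathfrak S_{126435}+\mathfrak S_{13542}+\mathfrak S_{14523}.$$
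By part 3, $V_2=\{2375416,\ 246531,\ 256341\}$, each with coefficient 1. All of this agrees with the expansion in [Li, §1].

## References

- **[AS]** S. Assaf and D. Searles, *Schubert polynomials, slide polynomials, Stanley symmetric functions and quasi-Yamanouchi pipe dreams*, Adv. Math. 306 (2017).
- **[BB]** A. Björner and F. Brenti, *Combinatorics of Coxeter Groups*, Springer, 2005.
- **[BGG]** I. N. Bernstein, I. M. Gelfand and S. I. Gelfand, *Schubert cells and cohomology of the spaces G/P*, Russian Math. Surveys 28 (1973).
- **[BH]** S. Billey and M. Haiman, *Schubert polynomials for the classical groups*, J. Amer. Math. Soc. 8 (1995).
- **[Bi]** S. Billey, *Kostant polynomials and the cohomology ring for G/B*, Duke Math. J. 96 (1999).
- **[BJS]** S. Billey, W. Jockusch and R. Stanley, *Some combinatorial properties of Schubert polynomials*, J. Algebraic Combin. 2 (1993).
- **[BK]** P. Belkale and S. Kumar, *Eigenvalue problem and a new product in cohomology of flag varieties*, Invent. Math. 166 (2006).
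- **[Gr]** W. Graham, *Positivity in equivariant Schubert calculus*, Duke Math. J. 109 (2001).
- **[HHY]** A. Hardt, R. Hodges and H. Yin, *The record statistic and forward stability of Schubert products*, arXiv:2604.02964.
- **[HW1]** A. Hardt and D. Wallach, *When do Schubert polynomial products stabilize?*, arXiv:2412.06976.
- **[HW2]** A. Hardt and D. Wallach, *Stability of products of double Grothendieck polynomials*, arXiv:2501.14691.
- **[Ka]** V. Kac, *Infinite Dimensional Lie Algebras*, 3rd ed., Cambridge University Press, 1990.
- **[Kl]** S. Kleiman, *The transversality of a general translate*, Compositio Math. 28 (1974).
- **[Kn1]** A. Knutson, *Descent-cycling in Schubert calculus*, Experiment. Math. 10 (2001).
- **[Kn2]** A. Knutson, *A Schubert calculus recurrence from the noncomplex W-action on G/B*, arXiv preprint, 2003.
- **[Ku]** S. Kumar, *Kac–Moody Groups, their Flag Varieties and Representation Theory*, Birkhäuser, 2002.
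- **[Li]** N. Li, *A canonical expansion of the product of two Stanley symmetric functions*, J. Algebraic Combin. 39 (2014), 833–851.
- **[Pu]** K. Purbhoo, *Vanishing and nonvanishing criteria in Schubert calculus*, Int. Math. Res. Not. (2006).
- **[Ri]** E. Richmond, *A multiplicative formula for structure constants in the cohomology of flag varieties*, arXiv:0812.1856.
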